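\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Pp}{\mathfrak{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Nm}{N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[One polynomial for all number fields]{Uniform diophantine definability of the integers and of listable sets in number fields}
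\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a single polynomial over $\ZZ$ which gives a diophantine definition of $\ZZ$ in any prescribed number field, once suitable integers are substituted for some of its variables. More generally, one polynomial defines in this way every listable, $\Aut(K)$-stable subset of every number field $K$. It follows that the number of unknowns needed to define a diophantine set over a number field is bounded by an absolute constant. The proof uses the Hasse principle for Kummer surfaces, an elliptic curve of rank one over a quartic extension, and constellations of prime elements. The results are conditional on the $abc$ conjecture and on a special case of the finiteness of Tate--Shafarevich groups. Proofs of both have recently been announced.
\end{abstract}
\maketitle

\section{Introduction}

A basic question about a number field is which of its subsets can be described by the solvability of a polynomial equation.

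\begin{defn}
Let $K$ be a number field. A set $A\subseteq K^r$ is \emph{diophantine over $K$ with $m$ unknowns} if
\[
A=\{x\in K^r: \exists y\in K^m \text{ such that } f(x,y)=0\}
\]
for some polynomial $f$ over $K$. It is \emph{listable} if an algorithm enumerates its elements, written in a basis of $K$ over $\QQ$.
\end{defn}

Diophantine sets are listable. Over $\ZZ$ the converse is the DPRM theorem \cite{DPR61,Mat70}, which shows that Hilbert's Tenth Problem is undecidable. Over number fields, sets were for a long time shown to be diophantine one family at a time. This was done for non-squares by Poonen \cite{Poo09}, for non-$n$th powers by Colliot-Th\'el\`ene and Van Geel \cite{CTG15}, for $\QQ\setminus\ZZ$ by Koenigsmann \cite{Koe16}, for irreducible polynomials by Dittmann \cite{Dit18}, and for non-norms of cyclic extensions of square-free degree by Morrison \cite{Mor17}.

The situation changed in 2026. OpenAI announced that Hilbert's Tenth Problem over $\QQ$ is undecidable \cite{OAI26a}, and diophantine definitions of $\ZZ$ in $\QQ$ followed; see \cite{BB26a} and the conditional account in \cite{KPV26}. Pasten and Vidaux treated number fields under the $abc$ conjecture and a rank stability hypothesis \cite{PV26}. Bhargava and Burungale proved that $\ZZ$ is diophantine over every totally real field, and over every number field for which the $abc$ conjecture holds \cite{BB26b}. Over these fields every listable set is diophantine.

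These theorems treat one field at a time. As is pointed out in \cite{BB26b}, the equations there depend on $K$, and their number of unknowns is not bounded. By contrast, Rumely's first-order definitions are uniform in $K$ \cite{Rum80}, and $K\setminus\OO_K$ is diophantine with a number of unknowns independent of $K$ \cite{Daa21}. We show that one polynomial suffices for all listable subsets of all number fields.

\emph{Throughout the paper we assume the following two statements.}
\begin{itemize}
\item[(H1)] The $abc$ conjecture holds over every number field.
\item[(H2)] If $E$ is an elliptic curve over a number field $L$ with $E(L)[2]=0$ and $\#\Sel_2(E/L)=2$, then $E(L)$ has rank one.
\end{itemize}
The constants in (H1) may depend arbitrarily on the field. By the Cassels--Tate pairing, (H2) follows from the finiteness of the $2$-primary part of the Tate--Shafarevich group. Proofs of the $abc$ conjecture \cite{OAI26b,AAC26} and of the finiteness of Tate--Shafarevich groups have been announced; see the references in the revised version of \cite{FH26}. We have not verified these proofs, so we keep both statements as hypotheses.

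\begin{thm}\label{thm:Z}
There is a polynomial $F\in\ZZ[x,c_1,\ldots,c_k,y_1,\ldots,y_m]$ with the following property. For every number field $K$ there exists $c\in\ZZ^k$ such that
\[
\ZZ=\{x\in K:\exists y\in K^m \text{ such that } F(x,c,y)=0\}.
\]
\end{thm}

The integers $c$ cannot be omitted. A fixed polynomial defining $\ZZ$ in every number field would define $\ZZ$ in $\overline{\QQ}$, where definable sets are finite or cofinite.

We prove Theorem~\ref{thm:Z} in Section~\ref{sec:main}. The outline comes from \cite{OAI26a,BB26a,BB26b} and has roots in work of Pheidas \cite{Phe00} and Poonen \cite{Poo02}. An integer $n$ is represented by a point $nP$ on an elliptic curve of rank one. A predicate which forbids poles of odd order is used to impose congruences at all zeros of odd order of certain auxiliary elements, and a height inequality shows that there are many such zeros. We also take from these papers the idea of reading $n$ modulo a prime by decomposing $nP$ into points which reduce to the identity, and from \cite{BB26b} the use of prime constellations.

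Uniformity requires that we never use a basis of $K$ over $\QQ$, a Galois closure, or a rank stability hypothesis. There are three new ingredients.
\begin{itemize}
\item We obtain the predicate from one explicit family of Kummer surfaces, which has points over all of $\OO_K$ by a theorem of Harpaz and Skorobogatov. (Sun \cite{Sun26} uses surfaces of a similar shape to define $\QQ\setminus\ZZ$.)
\item We find a curve of rank one over a quartic extension of $K$ whose reductions at three conjugate primes have almost coprime orders. This lets us test $x\equiv n$ directly for an arbitrary $x\in K$, without first defining multiplication on the curve.
\item We show that a tuple of algebraic numbers of any degree can be specified, up to automorphisms of $K$, by a fixed formula with integer parameters.
\end{itemize}

The same tools give a uniform DPRM theorem, which we prove in Section~\ref{sec:listable}.

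\begin{thm}\label{thm:listable}
For each $r\geq1$ there is a polynomial $F_r\in\ZZ[x_1,\ldots,x_r,c_1,\ldots,c_k,y_1,\ldots,y_m]$ such that, for every number field $K$, the sets
\[
\{x\in K^r:\exists y\in K^m \text{ such that } F_r(x,c,y)=0\},\qquad c\in\ZZ^k,
\]
are exactly the listable subsets of $K^r$ which are stable under $\Aut(K)$. If $K=\QQ(\theta)$, then every listable subset of $K^r$ is defined by $F_{r+1}(x,\theta,c,y)$ for some tuple of integers $c$.
\end{thm}

For example, norm equations are decidable \cite{Sim02}, so the non-norms of an arbitrary finite extension $L/K$ are defined by a polynomial whose degree and number of unknowns depend on neither $K$ nor $L$. Applying Theorem~\ref{thm:listable} to a listable, undecidable subset of $\ZZ$, we obtain

\begin{cor}
There is one family of hypersurfaces over $\ZZ$, namely $F_1(x,c,y)=0$ with $(x,c)\in\ZZ^{k+1}$, for which the existence of a $K$-rational point is undecidable for every number field $K$.
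\end{cor}

Finally, we consider the existential rank of a field \cite{DDF}, the supremum of the number of quantifiers needed for its diophantine sets in any number of free variables. Fehm and Hu showed that it is finite for $\QQ$ \cite{FH26}. In Section~\ref{sec:rank} we combine their argument with Theorem~\ref{thm:listable} to prove

\begin{cor}\label{cor:rank}
There is an absolute constant $m_0$ such that, for every number field $K$ and every $r$, every listable subset of $K^r$ is diophantine over $K$ with $m_0$ unknowns.
\end{cor}

\section{Heights, Prime Elements, and Selmer Groups}

By a prime of a number field we mean a finite prime $\pp$. Its normalized valuation is $v_\pp$, its residue field is $\FF_\pp$, and $\Nm\pp=\#\FF_\pp$.

\subsection{Formulas with parameters}
A \emph{formula} is an existential formula in the language of rings. Every formula that we write is independent of $K$. Some of its free variables are called \emph{parameters}. They receive values depending on $K$, and we usually omit them from the notation. A condition involving a fraction includes the assertion that the denominator is nonzero.

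Suppose $M/K$ has a degree which is fixed in advance. Choose a basis containing $1$ and regard its structure constants as parameters. Then a formula over $M$, in which some variables may be restricted to $K$, translates into a formula over $K$.

\begin{lem}\label{lem:reduce}
To prove Theorem~\ref{thm:Z}, or the first assertion of Theorem~\ref{thm:listable}, it suffices to find one formula which, with suitable parameters in $\ZZ$, defines each of the sets in question over each totally imaginary number field.
\end{lem}
\begin{proof}
A set defined by a polynomial over $\ZZ$ is always listable and stable under $\Aut(K)$, so only the existence of the definitions is at issue. Given $K$, let $\ell$ be a prime number unramified in $K$. Then $K'=K(\sqrt{-\ell})$ is a totally imaginary quadratic extension of $K$. Since $K$ is the largest subfield of $K'$ unramified at $\ell$, a subset of $K^r$ which is stable under $\Aut(K)$ is stable under $\Aut(K')$. A formula over $K'$ translates into a formula over $K$ whose only new parameter is $\ell$. To obtain one polynomial, replace $f\neq0$ by $\exists y\,(fy-1=0)$, replace $f=0\lor g=0$ by $fg=0$, and replace $f=0\land g=0$ by $f^2-\ell g^2=0$.
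\end{proof}

\emph{From now on $K$ is totally imaginary}, unless we say otherwise.

\subsection{Heights}
Let $h$ be $[K:\QQ]$ times the absolute logarithmic Weil height. For $y\in K^\times$ we have
\begin{equation}\label{eq:zeros}
\sum_{v_\pp(y)>0}v_\pp(y)\log\Nm\pp\leq h(y).
\end{equation}
Let $S$ be a finite set of primes of $K$; it will be fixed in Section~\ref{sec:index}. The letter $C$ denotes constants depending only on $K$ and $S$. We have $h(x\pm y)\leq h(x)+h(y)+C$. Hypothesis (H1) says that for each $\epsilon>0$ and all $u\in K\setminus\{0,1\}$,
\[
h(u)\leq(1+\epsilon)\sum_{\pp:\ u\equiv0,1\text{ or }\infty\ (\mathrm{mod}\ \pp)}\log\Nm\pp+O_{K,\epsilon}(1).
\]

\begin{defn}
An \emph{odd zero} of $t\in K^\times$ is a prime $\pp\notin S$ such that $v_\pp(t)$ is positive and odd. For $T\in K\setminus\{1,\ldots,13\}$, let $D(T)$ be the sum of $\log\Nm\pp$ over the primes which are odd zeros of one of $T-1,\ldots,T-13$.
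\end{defn}

\begin{lem}\label{lem:height}
We have $4h(T)\leq D(T)+C$ for all $T\in K\setminus\{1,\ldots,13\}$.
\end{lem}
\begin{proof}
We follow Elkies \cite{Elk91}. By Belyi's theorem there is $\phi\in\QQ(T)$, of some degree $d$, which is branched only over $\{0,1,\infty\}$ and sends $1,\ldots,13$ into this set. By the Riemann--Hurwitz formula, $\phi^{-1}\{0,1,\infty\}$ has $d+2$ points, and we may assume that $T$ is none of them. The $d-11$ points other than $1,\ldots,13$ form a divisor over $\QQ$. The primes modulo which $T$ meets this divisor contribute at most $(d-11)h(T)+C$ to $\sum\log\Nm\pp$. Since $h(\phi(T))\geq dh(T)-C$, hypothesis (H1) for $u=\phi(T)$ and a small $\epsilon$ gives
\[
\sum_{\pp:\ v_\pp(T-i)>0\text{ for some }1\leq i\leq13}\log\Nm\pp\ \geq\ \tfrac{21}{2}h(T)-C.
\]
For each $i$, the primes with $v_\pp(T-i)\geq2$ contribute at most $\frac12h(T)+C$, by \eqref{eq:zeros}. Removing these and the primes of $S$ leaves $D(T)\geq(\frac{21}{2}-\frac{13}{2})h(T)-C$.
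\end{proof}

For $s,\beta_1,\ldots,\beta_l\in K$, put $\beta_0=0$ and let $\cT(s;\beta_1,\ldots,\beta_l)$ be the list of the $13(l+1)$ elements
\[
s+\beta_j-i,\qquad 0\leq j\leq l,\quad 1\leq i\leq13.
\]

\begin{lem}\label{lem:test}
Suppose that no member of $\cT(s;\beta_1,\ldots,\beta_l)$ is zero. Let $y\in K^\times$ satisfy $v_\pp(y)>0$ for every odd zero $\pp$ of every member of this list. Then $h(\beta_j)\leq\frac12h(y)+C$ for all $j$.
\end{lem}
\begin{proof}
By \eqref{eq:zeros} we have $D(s+\beta_j)\leq h(y)$, so $h(s+\beta_j)\leq\frac14h(y)+C$ for $0\leq j\leq l$. Now write $\beta_j=(s+\beta_j)-(s+\beta_0)$.
\end{proof}

\subsection{Prime elements}
A \emph{prime element} of $\OO_K$ is a generator of a nonzero prime ideal. Fix an integral basis, and let $B(R)\subseteq\OO_K$ consist of the elements whose coordinates have absolute value at most $R$.

\begin{thm}[Kai, Mimura, Munemasa, Seki and Yoshino \cite{KMMSY}]\label{thm:constellation}
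Let $\mathcal{A}$ be a set of prime elements which has positive upper density, with respect to the boxes $B(R)$, in the set of all prime elements. For every finite $\Sigma\subseteq\OO_K$ there are $\alpha\in\OO_K$ and an integer $b\geq1$ with $\alpha+b\Sigma\subseteq\mathcal{A}$.
\end{thm}

\begin{lem}\label{lem:shift}
Let $\cP$ be a set of principal primes of $K$ of positive natural density. For all $\beta_1,\ldots,\beta_l\in K$ there is $s\in K$ such that each member of $\cT(s;\beta_1,\ldots,\beta_l)$ has the form $\pi/d$, where $\pi\OO_K\in\cP$ and $d$ is a positive integer.
\end{lem}
\begin{proof}
Let $n=[K:\QQ]$ and let $\mathcal{A}$ be the set of generators of the primes in $\cP$. By the usual sieve bound, $B(R)$ contains $O(R^n/\log R)$ prime elements. There is $\epsilon>0$ such that every principal ideal of norm at most $\epsilon R^n$ has a generator in $B(R)$. Hence $\#(\mathcal{A}\cap B(R))\gg R^n/\log R$, and Theorem~\ref{thm:constellation} applies to $\mathcal{A}$. Choose an integer $e\geq1$ with all $e\beta_j\in\OO_K$, and take $\Sigma=\{e(\beta_j-i)\}$. With $d=be$ and $s=\alpha/d$ we get $s+\beta_j-i=(\alpha+be(\beta_j-i))/d$.
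\end{proof}

\subsection{Selmer groups and Kummer surfaces}
We need two results on $2$-descent.

\begin{thm}[Mazur and Rubin {\cite[\S1]{MR10}}]\label{thm:MR}
Let $E_0$ be an elliptic curve over a number field $M$ with $\Gal(M(E_0[2])/M)\simeq S_3$. Suppose that $E_0$ has multiplicative reduction at a prime not dividing $2$ at which its discriminant has odd valuation. Then there are $\gg X/(\log X)^{2/3}$ quadratic extensions of $M$, with conductor of norm less than $X$, such that the corresponding twist of $E_0$ has a $2$-Selmer group of order $2$.
\end{thm}

\begin{thm}[Harpaz and Skorobogatov {\cite[Theorem A]{HS16}}]\label{thm:HS}
Let $f_1,f_2\in K[X]$ be quartics with Galois group $S_4$. Let $\qq_1,\qq_2$ be distinct primes not dividing $6$, at which the coefficients of both quartics are integral, such that $v_{\qq_j}(\disc f_i)$ is $1$ for $i=j$ and $0$ for $i\neq j$. Let $E_i$ be the Jacobian of $y^2=f_i(x)$. Assume that each quadratic twist of $E_1$ or $E_2$ whose $2$-Selmer group has order $2$ has a Tate--Shafarevich group with finite $2$-primary part. If the Kummer surface with affine equation $z^2=f_1(x)f_2(y)$ is everywhere locally soluble, then its $K$-points are Zariski dense.
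\end{thm}

Here $E_i(K)[2]=0$, because the cubic resolvent of $f_i$ is irreducible. By (H2), the twists in question have rank one, so their Tate--Shafarevich groups have no $2$-torsion. Thus the finiteness assumption holds.

\section{Kummer surfaces and diophantine definitions of maximal ideals}

For $a\in K$ and $j=1,2$, set $g_j(X;a)=X^4+jX-a^2$. Its discriminant is
\[
\Delta_j(a)=-(256a^6+27j^4).
\]
Let $Y_a$ be the affine surface
\[
z^2=a\,(x^4+x-a^2)(y^4+2y-a^2).
\]

\begin{lem}\label{lem:pole}
If $v_\pp(a)$ is negative and odd for some prime $\pp$, then $Y_a(K)=\emptyset$.
\end{lem}
\begin{proof}
Let $x\in K$. The numbers $4v_\pp(x)$ and $2v_\pp(a)$ are distinct, and their minimum $\mu$ is negative and even. Also $v_\pp(jx)\geq\mu/4>\mu$. Hence $v_\pp(g_j(x;a))=\mu$ is even. The right-hand side of the equation of $Y_a$ therefore always has odd valuation.
\end{proof}

\begin{prop}\label{prop:points}
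There are integers $a_0$ and $N\geq1$, with $N$ divisible by all primes up to $13$, such that $Y_a(K)\neq\emptyset$ for every $a\in a_0+N\OO_K$.
\end{prop}
\begin{proof}
We first compute the Galois group of $g_j$ over $\overline{K}(a)$, with $a$ a variable. It is transitive, because $X^4+jX$ is not a square in $\overline K[X]$. It is generated by the inertia groups at the finite points of the $a$-line. These are generated by transpositions, because $\Delta_j$ has simple zeros. So the group is $S_4$. By Hilbert's irreducibility theorem there is $b_j\in\ZZ$ such that $g_j(X;b_j)$ has Galois group $S_4$ over $K$.

We impose the following congruences on $a\in\OO_K$. All the prime numbers involved are chosen to be distinct.
\begin{enumerate}[(i)]
\item Require $a\equiv0\pmod p$ for every prime number $p\leq13$.
\item For $j=1,2$, use the Chebotarev density theorem to choose a prime of $K$ modulo which $g_j(X;b_j)$ is irreducible, and one modulo which it has an irreducible cubic factor. Require $a\equiv b_j$ modulo the two prime numbers below them.
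\item For $j=1,2$, choose a prime number $p_j$, unramified in $K$, modulo which $\Delta_j$ has a root. This root is nonzero and hence simple. So it lifts to $b_j'\in\ZZ$ such that $p_j$ divides $\Delta_j(b_j')$ exactly once. Require $a\equiv b_j'\pmod{p_j^2}$.
\end{enumerate}
Together these conditions define a class $a_0+N\OO_K$ with $a_0,N\in\ZZ$. Let $a$ lie in this class. We apply Theorem~\ref{thm:HS} to $f_1=a\,g_1(X;a)$ and $f_2=g_2(X;a)$.

By (ii), each Galois group contains a $4$-cycle and a $3$-cycle, so it is $S_4$. Let $\qq_j$ be a prime above $p_j$. By (iii), $v_{\qq_j}(\Delta_j(a))=1$ and $a$ is a unit at $\qq_j$. In particular $a\neq0$. Since $\Delta_1-\Delta_2=405$, the other discriminant is a unit at $\qq_j$. This verifies the conditions on the discriminants.

It remains to find a local point with $z\neq0$ at each prime $\pp$, as $K$ has no real places. Suppose first that $\pp\mid a$. Then $0$ is a simple root of $g_1$ modulo $\pp$. By Hensel's Lemma, $g_1$ takes every value in the maximal ideal of the completion, so it represents every square class. Choose $y$ with $g_2(y;a)\neq0$, and then choose $x$ accordingly.

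Now suppose that $\pp\nmid a$. By (i), $q=\Nm\pp$ is odd and at least $17$. Modulo $\pp$, the monic quartic $g_1$ is not a square, since it has a linear term and no cubic term. Let $\chi$ be the quadratic character of $\FF_\pp$. Weil's bound gives
\[
\Bigl|\sum_{x\in\FF_\pp}\chi(g_1(x;a))\Bigr|\leq3\sqrt q<q-4 .
\]
Thus $\chi(g_1(x;a))$ takes both values $\pm1$. Take $y=0$, and choose $x$ so that $-a^3g_1(x;a)$ is a nonzero square modulo $\pp$. Hensel's Lemma gives $z$.
\end{proof}

We regard the integers $a_0$ and $N$ as parameters, and assume that $S$ contains the primes dividing $N$.

\begin{defn}
Let $\Pi(b)$ be the formula stating that $Y_{a_0+Nb}$ has a point. Let $J(t,g)$ be the formula
\[
\exists e,e'\ \bigl(g(1+e')=e\ \land\ \Pi(e^2/t)\ \land\ \Pi(e'^2/t)\bigr).
\]
\end{defn}

\begin{lem}\label{lem:J}
Let $t,g\in K$.
\begin{enumerate}[(a)]
\item If $J(t,g)$ holds, then $t\neq0$ and $v_\pp(g)>0$ for every odd zero $\pp$ of $t$.
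\item Suppose that $t=\pi/d$, where $\pp=\pi\OO_K$ is prime and $d$ is a positive integer. If $v_\pp(g)>0$, then $J(t,g)$ holds.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $\Pi(b)$ holds and $\pp\notin S$, then $v_\pp(b)$ is not both negative and odd, by Lemma~\ref{lem:pole}. If $e\neq0$, then $2v_\pp(e)-v_\pp(t)$ is odd, and hence positive. So $v_\pp(e)>0$ in all cases, and likewise $v_\pp(e')>0$. Thus $v_\pp(g)>0$.

(b) Write $g=e/u$ with $e\in\pp$ and $u\in\OO_K\setminus\pp$. Multiplying $e$ and $u$ by an inverse of $u$ modulo $\pp$, we may assume $u=1+e'$ with $e'\in\pp$. Then $e^2/t$ and $e'^2/t$ lie in $\OO_K$, so Proposition~\ref{prop:points} applies.
\end{proof}

\subsection{Primes of a quartic extension}
Let $M/K$ have degree $4$, and assume that $S$ contains the primes which ramify in $M$. We want to say that three elements of $M$ vanish at one and the same prime above $\pp$.

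\begin{defn}
For $u_1,u_2,u_3\in M$ and $t\in K^\times$, put
\[
u=u_1^2+t^{-1}\bigl(u_2^2+t^{-1}u_3^2\bigr)^2 .
\]
Let $X^4+c_1X^3+\cdots+c_4$ be the characteristic polynomial of $u$ over $K$, and set $c_0=1$. Define $J_M(t;u_1,u_2,u_3)$ to be the formula $\bigvee_{i=0}^3J(t,c_4/c_i)$.
\end{defn}

\begin{lem}\label{lem:JM}
Let $t\in K^\times$ and $u_1,u_2,u_3\in M$.
\begin{enumerate}[(a)]
\item If $J_M(t;u_1,u_2,u_3)$ holds and $\pp$ is an odd zero of $t$, then there is a prime $\Pp\mid\pp$ of $M$ at which $u_1,u_2,u_3$ all have positive valuation.
\item Let $t=\pi/d$ and $\pp$ be as in Lemma~\ref{lem:J}(b), with $\pp\notin S$. If there is such a prime $\Pp\mid\pp$, then $J_M(t;u_1,u_2,u_3)$ holds.
\end{enumerate}
\end{lem}
\begin{proof}
We claim that $v_\Pp(u)>0$ for some $\Pp\mid\pp$ if and only if $v_\pp(c_4)>v_\pp(c_i)$ for some $i<4$. Consider the four roots of the characteristic polynomial in an algebraic closure of $K_\pp$. If none has positive valuation, then every product of $i$ roots has valuation at least $v_\pp(c_4)$, so $v_\pp(c_i)\geq v_\pp(c_4)$. Otherwise exactly $i<4$ roots have valuation at most $0$. Their product is then the unique term of least valuation in $\pm c_i$, and so $v_\pp(c_4)>v_\pp(c_i)$. This proves the claim.

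(a) By the claim and Lemma~\ref{lem:J}(a), there is $\Pp\mid\pp$ with $v_\Pp(u)>0$. The integer $v_\Pp(t)=v_\pp(t)$ is positive and odd. Hence for all $f,g\in M$,
\[
v_\Pp(f^2+t^{-1}g^2)=\min\{2v_\Pp(f),\ 2v_\Pp(g)-v_\Pp(t)\}.
\]
If this is positive, so are $v_\Pp(f)$ and $v_\Pp(g)$. Apply this observation twice.

(b) Now $v_\Pp(t)\leq1$, so $v_\Pp(u)>0$. Use the claim and Lemma~\ref{lem:J}(b).
\end{proof}

\section{Controlling Indices with Three Conjugate Primes}\label{sec:index}

\subsection{A curve of rank one}

\begin{prop}\label{prop:curve}
There are a quartic extension $M/K$, an elliptic curve $E/M$ of rank one, and a set $\cP$ of primes of $K$ of positive natural density, such that every $\pp\in\cP$ has the following properties:
\begin{enumerate}[(i)]
\item $\pp$ is principal and $\Nm\pp$ is a prime number;
\item there are primes $\Pp_1,\Pp_2,\Pp_3$ of $M$ above $\pp$, of good reduction for $E$, such that the greatest common divisor of the three numbers $\#E(\FF_{\Pp_i})$ divides $16$.
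\end{enumerate}
\end{prop}
\begin{proof}
Fix a principal prime $\pp_0$ of $K$. Choose a monic quartic over $\OO_K$ which is Eisenstein at some other prime, and which modulo $\pp_0$ has distinct irreducible factors of degrees $1,1,2$. Let $M$ be generated by a root.

Choose distinct prime numbers $\ell_1,\ell_2\geq5$ which split completely in $M$. Let $E_0$ be the curve $Y^2=X^3+AX+B$, where $A,B\in\ZZ$ are such that the cubic is irreducible modulo $\ell_1$ and $(A,B)\equiv(-3,2+\ell_2)\pmod{\ell_2^2}$. Then $\ell_2$ divides the discriminant exactly once. So the cubic has Galois group $S_3$ over $M$, and $E_0$ satisfies the hypotheses of Theorem~\ref{thm:MR}.

Call a quadratic extension of $M$, with conductor $\ff$, \emph{good} if there is an odd prime $\qq$ of $K$, unramified in $M$, with $v_\qq(\Nm_{M/K}\ff)=1$. If the extension is not good, then the absolute norm of $\ff$ is a square-full integer times a bounded factor. There are $O(X^{1/2})$ such integers below $X$. Each is the norm of $O_\epsilon(X^\epsilon)$ ideals, and each ideal is the conductor of $O(1)$ quadratic extensions. So Theorem~\ref{thm:MR} provides a good extension $M'=M(\sqrt\delta)$, with $\delta\in\OO_M$, such that
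\[
E:\ Y^2=X^3+A\delta^2X+B\delta^3
\]
has a $2$-Selmer group of order $2$. By (H2), $E(M)$ has rank one.

Let $H$ be the Hilbert class field of $K$, and let $\Omega$ be the Galois closure of $M'H/K$. The group $G=\Gal(\Omega/K)$ acts on the eight $K$-embeddings of $M'$. These fall into four pairs according to their restrictions to $M$, and $G$ permutes the pairs transitively. Exactly one prime of $M$ above $\qq$ ramifies in $M'$, and it has degree one over $\qq$. So an inertia group at $\qq$ contains an element which swaps the two members of one pair and fixes the other six embeddings. This element is trivial on $H$. By conjugation there is such a swap for each pair.

A Frobenius element at $\pp_0$ is trivial on $H$, fixes two of the pairs, and exchanges the other two. Multiplying it by suitable swaps, we obtain $\varphi\in G$ which is trivial on $H$, fixes the first pair pointwise, swaps the members of the second pair, and is a $4$-cycle on the remaining embeddings.

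Let $\cP$ be the set of primes of $K$ which have prime norm, are unramified in $\Omega$, do not divide $6\disc(E_0)\Nm_{M/K}(\delta)$, and have Frobenius conjugate to $\varphi$. It has positive density by the Chebotarev density theorem, and (i) holds. Above $\pp\in\cP$ lie three primes of $M$: a prime $\Pp_1$ of degree one which splits in $M'$, a prime $\Pp_2$ of degree one which is inert, and a prime $\Pp_3$ of degree two which is inert. Write $q=\Nm\pp$ and $\#E_0(\FF_q)=q+1-a$. The numbers $N_i=\#E(\FF_{\Pp_i})$ are
\[
N_1=q+1-a,\qquad N_2=q+1+a,\qquad N_3=q^2+1+(a^2-2q)=(q-1)^2+a^2 .
\]
The ideal they generate contains $2a$ and $2(q+1)$. Since $4N_3=(2(q+1)-4)^2+(2a)^2$, it contains $16$.
\end{proof}

We fix $M$, $E$ and $\cP$, and the above equation for $E$. Let $S$ consist of the primes of $K$ which divide $N$, lie below a prime dividing the discriminant of $E$, or lie above a prime number ramified in $M$. We remove from $\cP$ its finitely many members in $S$. Fix a surjective homomorphism $\iota:E(M)\to\ZZ$, called the \emph{index}, and a point $P$ with $\iota(P)=1$. The kernel of $\iota$ is the torsion subgroup. The structure constants of $M$, and the coordinates over $K$ of the coefficients of $E$ and of the point $P$, will be parameters.

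\subsection{Congruences for the index}
Let $z=-X/Y$. We recall some facts on the formal group from \cite[Chapters IV and VII]{Sil09}. Let $\Pp$ lie above $\pp\notin S$. A nonzero point $U\in E(M)$ reduces to the identity modulo $\Pp$ if and only if $v_\Pp(X(U))<0$. In this case $z(U)$ is nonzero and has positive valuation, and
\begin{equation}\label{eq:mult}
v_\Pp\bigl(z(nU)/z(U)-n\bigr)>0\qquad(n\in\ZZ).
\end{equation}
The formal logarithm extends to a homomorphism $\log_\Pp:E(M)\to M_\Pp$, so $\log_\Pp U=\iota(U)\log_\Pp P$ for all $U\in E(M)$. Since $\Pp$ is odd and unramified over $\QQ$, a nonzero point $U$ which reduces to the identity satisfies
\begin{equation}\label{eq:log}
v_\Pp\bigl(\log_\Pp(U)/z(U)-1\bigr)>0 .
\end{equation}

\begin{defn}
For $t,x\in K$ and $Q\in E(M)$, let $R(t,x,Q)$ be the formula stating that there are affine points $U_i,V_i\in E(M)$, for $i=1,2,3$, such that
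\[
U_1+U_2+U_3=16P,\qquad V_1+V_2+V_3=16Q,
\]
and, for each $i$,
\[
J_M\Bigl(t;\ \frac1{X(U_i)},\ \frac1{X(V_i)},\ \frac{z(V_i)}{z(U_i)}-x\Bigr).
\]
\end{defn}

\begin{prop}\label{prop:R}
Let $t,x\in K$ and $Q\in E(M)$.
\begin{enumerate}[(a)]
\item If $R(t,x,Q)$ holds, then $t\neq0$ and $v_\pp(x-\iota(Q))>0$ for every odd zero $\pp$ of $t$.
\item If $t=\pi/d$, with $\pi\OO_K\in\cP$ and $d$ a positive integer, then $R(t,n,nP)$ holds for every integer $n\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Fix $i$. By Lemma~\ref{lem:JM}(a) there is $\Pp\mid\pp$ at which $U_i$ and $V_i$ reduce to the identity, and $z(V_i)/z(U_i)=x+\epsilon$ with $v_\Pp(\epsilon)>0$. By \eqref{eq:log} we have $\iota(U_i)\neq0$ and
\[
\frac{\iota(V_i)}{\iota(U_i)}=\frac{\log_\Pp V_i}{\log_\Pp U_i}=(x+\epsilon)(1+\epsilon'),\qquad v_\Pp(\epsilon')>0 .
\]
Thus $\iota(V_i)-x\,\iota(U_i)=\iota(U_i)(\epsilon+x\epsilon'+\epsilon\epsilon')$. The left-hand side lies in $K$, so
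\[
v_\pp\bigl(\iota(V_i)-x\,\iota(U_i)\bigr)>\min\{0,v_\pp(x)\}.
\]
This inequality no longer involves $\Pp$, and we may sum over $i$. As $\pp$ is odd, we obtain
\[
v_\pp(\iota(Q)-x)>\min\{0,v_\pp(x)\}.
\]
This is impossible if $v_\pp(x)<0$, because $\iota(Q)$ is an integer. Hence $v_\pp(\iota(Q)-x)>0$.

(b) Let $\Pp_1,\Pp_2,\Pp_3$ be the primes above $\pi\OO_K$ given by Proposition~\ref{prop:curve}. Write $16=e_1+e_2+e_3$, where $e_i$ is a nonzero multiple of $\#E(\FF_{\Pp_i})$. Put $U_i=e_iP$ and $V_i=nU_i$. These are nonzero points which reduce to the identity modulo $\Pp_i$. Now apply \eqref{eq:mult} and Lemma~\ref{lem:JM}(b).
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

We first define $\ZZ$ with parameters from $K$. Let $\lambda$ be one more parameter. For an affine point $Q\in E(M)$, let $\xi_1,\ldots,\xi_4\in K$ be the coordinates of $X(Q)$ in the chosen basis of $M$. Let $\Phi(x)$ be the formula
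\[
x=0\quad\lor\quad\exists\,Q\in E(M)\setminus\{O\}\ \ \exists s\in K\ \bigwedge_{t\in\cT(s;\,x,\lambda,\xi_1,\ldots,\xi_4)}R(t,x,Q).
\]
The conjunction has $91$ terms, whatever $K$ is.

\begin{prop}\label{prop:Phi}
If $\lambda$ is a sufficiently large integer, then $\Phi$ defines $\ZZ$ in $K$.
\end{prop}
\begin{proof}
Let $x=n$ be a nonzero integer. Take $Q=nP$ and choose $s$ by Lemma~\ref{lem:shift}. Then $\Phi(n)$ holds by Proposition~\ref{prop:R}(b).

Conversely, suppose that $x,Q,s$ satisfy the conjunction. Put $n=\iota(Q)$ and $y=x-n$, and assume that $y\neq0$. By Proposition~\ref{prop:R}(a) and Lemma~\ref{lem:test}, each of $x,\lambda,\xi_1,\ldots,\xi_4$ has height at most $\frac12h(y)+C$. Therefore
\[
h(y)\leq h(x)+h(n)+C\leq\tfrac12h(y)+h(n)+C,
\]
so $h(y)\leq2h(n)+C$. It follows that
\begin{equation}\label{eq:bound}
h(\lambda)\leq h(n)+C\qquad\text{and}\qquad h(\xi_j)\leq h(n)+C\quad(1\leq j\leq4).
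\end{equation}
The canonical height of $Q$ is $n^2\hat h(P)$, with $\hat h(P)>0$. It is also $O(1+\sum_jh(\xi_j))$, with a constant depending only on $E$, $M$ and the basis. So \eqref{eq:bound} gives $n^2=O(\log(2+|n|))$. Hence $|n|$ is bounded independently of $\lambda$, and by \eqref{eq:bound} so is $h(\lambda)$. This is false for large $\lambda$. Thus $x=n\in\ZZ$.
\end{proof}

Next we replace parameters from $K$ by integers. Recall that the only parameters of $J$ are the integers $a_0$ and $N$.

\begin{lem}\label{lem:orbit}
For each $l$ there is a formula $\Theta_l$ with the following property. For every $K$ and every $\gamma\in K^l$, its parameters can be chosen in $\ZZ$ so that $\Theta_l(\gamma)$ holds, and every $\gamma'\in K^l$ satisfying $\Theta_l$ is of the form $\sigma(\gamma)$ with $\sigma\in\Aut(K)$.
\end{lem}
\begin{proof}
Write $K=\QQ(\theta)$ with $\theta\in\OO_K$, and let $f\in\ZZ[T]$ be the minimal polynomial of $\theta$. Write $e\gamma_j=G_j(\theta)$, with $G_j\in\ZZ[T]$ and $e$ a positive integer. The formula has parameters $e,\Lambda,\lambda'$ and $p_i,r_i,r_{ij}$, for $1\leq i\leq26$ and $1\leq j\leq l$. It states of $\gamma'$ that there are $\theta',s,s'\in K$ such that:
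\begin{enumerate}[(i)]
\item $J(t,\Lambda)$ holds for every $t\in\cT(s;\theta',\gamma_1',\ldots,\gamma_l')$;
\item if $t_1,\ldots,t_{26}$ are the members of $\cT(s';\lambda')$, then $J(t_i,p_i)$, $J(t_i,\theta'-r_i)$ and $J(t_i,e\gamma_j'-r_{ij})$ hold for all $i$ and $j$.
\end{enumerate}

We choose the remaining parameters in order. Apply Lemma~\ref{lem:shift} to $(\theta,\gamma)$, and let $\Lambda$ be a positive integer divisible by all the prime elements which occur. Then $(\theta,\gamma)$ satisfies (i), by Lemma~\ref{lem:J}(b). By Lemmas~\ref{lem:J}(a) and~\ref{lem:test}, the entries of any $(\theta',\gamma')$ satisfying (i) have height at most $\frac12h(\Lambda)+C$. So there is a bound $H_0$, independent of $(\theta',\gamma')$, for the heights of the elements
\begin{equation}\label{eq:relations}
f(\theta'),\qquad e\gamma_j'-G_j(\theta')\quad(1\leq j\leq l).
\end{equation}
Choose $\lambda'\in\ZZ$ with $h(\lambda')>\frac12H_0+C$, where $C$ is the constant of Lemma~\ref{lem:test}. Apply Lemma~\ref{lem:shift} to $\lambda'$, obtaining prime elements $\pi_1,\ldots,\pi_{26}$. Let $p_i$ be the norm of $\pi_i\OO_K$, which is a prime number. Choose $r_i\in\ZZ$ with $r_i\equiv\theta\pmod{\pi_i}$, and put $r_{ij}=G_j(r_i)$. Then $(\theta,\gamma)$ satisfies (ii). Note also that $p_i$ divides $f(r_i)$.

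Now let $(\theta',\gamma',s,s')$ be any solution of (i) and (ii), and let $\pp$ be an odd zero of the corresponding $t_i$. Then $\pp\mid p_i$, and modulo $\pp$ we have $\theta'\equiv r_i$ and $e\gamma_j'\equiv G_j(r_i)$. So every element in \eqref{eq:relations} has positive valuation at $\pp$. If one of them were nonzero, Lemma~\ref{lem:test} would give $h(\lambda')\leq\frac12H_0+C$. Hence they are all zero. Thus $\theta\mapsto\theta'$ defines an automorphism of $K$ which carries $\gamma$ to $\gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Suppose that a formula $\psi(x;\gamma)$, with parameters $\gamma\in K^l$, defines a set $A$ which is stable under $\Aut(K)$. For $\sigma\in\Aut(K)$, the formula $\psi(x;\sigma\gamma)$ defines $\sigma(A)=A$. By Lemma~\ref{lem:orbit}, the formula
\begin{equation}\label{eq:integerparameters}
\exists\gamma'\ \bigl(\Theta_l(\gamma')\land\psi(x;\gamma')\bigr)
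\end{equation}
defines $A$ with parameters in $\ZZ$. It depends only on $\psi$. Apply this to the formula $\Phi$ of Proposition~\ref{prop:Phi}, and conclude by Lemma~\ref{lem:reduce}.
\end{proof}

\section{Listable sets are uniformly diophantine}\label{sec:listable}

For a fixed field, one passes from $\ZZ$ to listable sets by writing elements in a basis over $\QQ$. That costs at least $[K:\QQ]$ unknowns, so we use congruences instead.

Fix a computable surjection $n\mapsto(G_n,e_n)$ from $\ZZ$ onto $\ZZ[T]\times\ZZ_{>0}$. Write $K=\QQ(\theta)$ with $\theta\in\OO_K$, and define a surjection
\[
\nu:\ZZ\to K,\qquad\nu(n)=G_n(\theta)/e_n .
\]
A set $A\subseteq K^r$ is listable if and only if its preimage in $\ZZ^r$ is listable. By the DPRM theorem and Proposition~\ref{prop:Phi}, our formulas may now quantify over $\ZZ$ and may use any listable relation on $\ZZ$ which is independent of $K$.

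\begin{prop}\label{prop:graph}
There is a formula $\Psi(x,n)$ which, for every $K$ and suitable parameters in $K$, defines the set $\{(\nu(n),n):n\in\ZZ\}$.
\end{prop}
\begin{proof}
The new parameters are $\theta$ and two positive integers $\kappa$ and $\mu$. Choose $\kappa$ at least as large as the absolute value of every conjugate of $\theta$. Let $G_n^+$ be obtained from $G_n$ by replacing each coefficient with its absolute value, and put $B_n=\mu\,(1+G_n^+(\kappa))$. Since $G_n(\theta)$ is an algebraic integer,
\begin{equation}\label{eq:Bn}
h(G_n(\theta))\leq h(B_n)-h(\mu).
\end{equation}
The functions $n\mapsto e_n$, $(n,\kappa,\mu)\mapsto B_n$ and $(n,b)\mapsto G_n(b)$ are computable and independent of $K$. So we may let $\Psi(x,n)$ be the formula
\[
n\in\ZZ\quad\land\quad\exists s\in K\bigwedge_{t\in\cT(s;\,e_nx,B_n)}\exists b\in\ZZ\ \bigl(J(t,\theta-b)\land J(t,e_nx-G_n(b))\bigr).
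\]

Suppose that $x=\nu(n)$, and choose $s$ by Lemma~\ref{lem:shift}. For each $t=\pi/d$ in the list there is $b\in\ZZ$ with $b\equiv\theta\pmod\pi$, because $\pi\OO_K$ has prime norm. Then $e_nx\equiv G_n(b)\pmod\pi$. So $\Psi(x,n)$ holds by Lemma~\ref{lem:J}(b).

Conversely, suppose that $\Psi(x,n)$ holds and that $y=e_nx-G_n(\theta)$ is nonzero. By Lemma~\ref{lem:J}(a), $y$ has positive valuation at every odd zero of every $t$ in the list. By Lemma~\ref{lem:test}, both $h(e_nx)$ and $h(B_n)$ are at most $\frac12h(y)+C$. As in the proof of Proposition~\ref{prop:Phi}, the first bound gives $h(y)\leq2h(G_n(\theta))+C$. The second then gives $h(B_n)\leq h(G_n(\theta))+C$. By \eqref{eq:Bn} we get $h(\mu)\leq C$, which is false if $\mu$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:listable}]
Fix a universal listable set $W\subseteq\ZZ\times\ZZ^r$, so that every listable subset of $\ZZ^r$ is a fibre of $W$. If $A\subseteq K^r$ is listable, then for some $c\in\ZZ$ it is defined by
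\[
\exists n_1,\ldots,n_r\ \Bigl((c,n_1,\ldots,n_r)\in W\ \land\ \bigwedge_{j=1}^r\Psi(x_j,n_j)\Bigr).
\]
This formula depends only on $r$. If $A$ is stable under $\Aut(K)$, then \eqref{eq:integerparameters} replaces its parameters by integers. Lemma~\ref{lem:reduce} now gives the first assertion for all number fields.

For the second assertion, let $K=\QQ(\theta)$ be any number field and let $A\subseteq K^r$ be listable. The set
\[
\{(\sigma x,\sigma\theta):x\in A,\ \sigma\in\Aut(K)\}\subseteq K^{r+1}
\]
is listable and stable under $\Aut(K)$, and its fibre over $\theta$ is $A$.
\end{proof}

\section{Existential ranks of number fields}\label{sec:rank}

It remains to make the number of unknowns independent of $r$. The method is that of Fehm and Hu \cite{FH26}.

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
First let $K$ be totally imaginary. Choose $c\in K$ with valuation $-1$ at some prime, so that $c+i$ is a non-square for every integer $i$. The polynomial
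\[
g(x,y)=(y^2-c)^2\prod_{i=1}^{13}(x^2-c-i)
\]
has no zero in $K^2$. Suppose that $g(x,y)=w$, and put $T=x^2-c$. An odd zero $\pp$ of some $T-i$ does not divide any prime number up to $13$. So the other factors of the product are units at $\pp$, and $v_\pp(w)$ is odd. Thus $D(T)\leq2h(w)$, and Lemma~\ref{lem:height} gives $h(T)\leq\frac12h(w)+C$. For each $x$ there are at most four possible $y$. Hence the fibres of $g:K^2\to K$ are finite and can be computed from $w$. The same then holds for the polynomials defined by $\rho_1=x_1$ and $\rho_{r+1}=g(\rho_r,x_{r+1})$.

For $u\in K$ put $L_u(x)=\sum_ju^{j-1}x_j$. This linear form is injective on a given finite subset of $K^r$ for all but finitely many $u$. Given a listable set $A\subseteq K^r$, define
\[
A'=\{(u,\rho_r(x),L_u(x)):u\in K,\ x\in A,\ L_u\text{ is injective on the fibre of }\rho_r\text{ through }x\}.
\]
This is a listable subset of $K^3$, and
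\[
x\in A\iff\exists u\in K\ \ (u,\rho_r(x),L_u(x))\in A'.
\]
By Theorem~\ref{thm:listable}, $A'$ is diophantine with $m$ unknowns, where $m$ is the number of unknowns in $F_4$. So $A$ is diophantine with $m+1$ unknowns.

For an arbitrary number field $K$, apply this over the field $K(\sqrt{-\ell})$ of Lemma~\ref{lem:reduce}. We obtain two equations $f_1=f_2=0$ over $K$ in $2m+2$ unknowns, and these are equivalent to $f_1^2-\ell f_2^2=0$. Thus we may take $m_0=2m+2$.
\end{proof}

\end{document}
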